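# On the Ergodic Control of Large Ensembles: Stability Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator who steers many agents with one broadcast signal needs each agent's long-run share of a resource to be independent of how the system was started. Existing guarantees exclude integral action, which can destroy unique ergodicity when consumptions lie on a lattice. We prove that this failure is exceptional in large heterogeneous ensembles. If $N$ agents have independent random loads with densities, then with probability at least $1-e^{-cN}$ the closed loop is uniquely ergodic exactly when it is bounded in probability. This holds simultaneously for all linear controllers of a given order whose gains and conditioning are within an exponential bound in $N$. Poles on the unit circle may have any position and multiplicity. The proof rests on a new uniqueness theorem for iterated function systems that do not contract.

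## 1 Introduction

Demand response, vehicle charging and shared mobility all involve a population that reacts randomly to a common signal. The operator wants total consumption to meet a target. Each participant wants to know what it will receive in the long run.

Fioravanti, Mareček, Shorten, Souza and Wirth (2019) formulated the second requirement as unique ergodicity of the closed loop, and asked which controllers provide it. They proved that stable controllers do, although these generally leave a steady-state error. They also proved that an integrator, which removes the error, destroys unique ergodicity when the data are rational. Exact regulation and predictability therefore appear to conflict.

We show that for a typical large ensemble they do not. The only remaining condition is the obviously necessary one, that the closed loop does not drift to infinity.

The difficulty is that each agent has finitely many choices. Transition laws are therefore atomic, and laws from different initial states are generally mutually singular. A controller with a pole on the unit circle also never forgets its initial state. Neither minorisation nor contraction is available, and we have to show that the agents' choices smooth the controller state at every scale.

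### 1.1 Overview of related work

The positive results of Fioravanti et al. use contraction on average (Barnsley et al., 1988; Elton, 1987). Extensions to non-linear controllers, filters and deadbands retain contraction or incremental stability assumptions (Mareček et al., 2021; Kungurtsev et al., 2021; Difonzo et al., 2023).

The closest results without contraction concern a walk on a torus that applies one rotation or its inverse with place-dependent probabilities. Sinai (1999) proved unique ergodicity for smooth probabilities and Diophantine rotations. Conze and Guivarc'h (2000) treated all irrational rotations of the circle under a bounded variation condition. In higher dimension uniqueness can fail although all orbits are dense (Chevallier, 2004), even for analytic probabilities (Czudek, 2024). These works exploit the one-dimensional structure of the orbits, which a heterogeneous ensemble lacks.

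We borrow several ideas. Contraction of oscillating functions is in the spirit of Dolgopyat (2002). Combining asymptotic smoothing with accessibility follows Hairer and Mattingly (2006) and the theory of equicontinuous chains (Meyn and Tweedie, 2009). For asymptotic couplings, see Hairer et al. (2011). Lemma 9 uses a local limit argument of the kind in Stone (1965), and is related to null controllability with vanishing energy (Priola and Zabczyk, 2003).

### 1.2 Organisation and Contributions

- We give a deterministic criterion under which stability implies unique ergodicity, with merely Lipschitz probabilities (Theorem 1).
- We show that typical large ensembles satisfy it, without a small-gain condition (Theorem 2). Agents may be linear, non-linear or finite-state.
- We deduce that PI control delivers exact regulation together with predictability (Corollary 3).
- For an ensemble of any size, we obtain the same equivalence by adding finitely many arbitrarily small loads (Corollary 4).

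Section 2 presents the model and the criterion. Section 3 derives the results on ensembles, and Section 4 proves the criterion.

## 2 Preliminaries

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm, and $\hat f(\xi)=\int e^{i\xi\cdot z}f(dz)$. Convolution in the variable $z$ with the centred Gaussian of covariance $s^2I$ is denoted by $G_s$.

### 2.2 Models

We use the feedback loop of Fioravanti et al. At time $k$, agent $i\in\{1,\dots,N\}$ receives the signal $\pi(k)$ and sets
$$x_i(k+1)=\mathcal W_{ij}(x_i(k)),\qquad y_i(k)=\mathcal H_{il}(x_i(k)).$$
The indices $j$ and $l$ are drawn from finite sets with probabilities $p_{ij}(\pi(k))$ and $p'_{il}(\pi(k))$. All draws are independent given the past. With $y=\sum_iy_i$ and reference $r$, the filter and controller are
$$\begin{aligned}x_f(k+1)&=A_fx_f(k)+B_fy(k),& e(k)&=r-C_fx_f(k),\\ x_c(k+1)&=A_cx_c(k)+B_ce(k),&\pi(k)&=C_cx_c(k)+D_ce(k).\end{aligned}$$
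Their joint state is $\zeta=(x_f,x_c)\in\mathbb R^m$, and $m$ is the *order* of the loop. Put
$$\mathcal A=\begin{bmatrix}A_f&0\\-B_cC_f&A_c\end{bmatrix},\qquad b=\begin{bmatrix}B_f\\0\end{bmatrix}.$$
We assume throughout:

- **(H1)** The probability functions are Lipschitz and bounded below by some $\delta\in(0,\frac12]$.
- **(H2)** Each agent is contractive or finite. A contractive agent has state space $\mathbb R^{n_i}$, Lipschitz output maps, and transition maps that are strict contractions in a common norm. A finite agent has finitely many states and a primitive transition graph.
- **(H3)** $A_f$ is Schur, the spectrum of $A_c$ lies in the closed unit disc, and every eigenvalue of $\mathcal A$ on the unit circle is controllable from $b$.

An eigenvalue outside the disc makes large initial states diverge, so that case needs no analysis.

Agent $i$ has *load* $a_i$ if $\mathcal H_{i2}=\mathcal H_{i1}+a_i$. This describes a device of rating $a_i$ that the agent switches on or off.

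### 2.3 The Closed Loop as an Iterated Function System

Each contractive agent enters a fixed compact invariant ball within a time bounded in terms of its initial state. Let $\mathbb G$ be the product of these balls and the finite state sets. We metrise it by the sum of the contracting norms and the discrete metrics. It suffices to study the loop on $\mathbb X=\mathbb G\times\mathbb R^m$, with the sum metric.

A *letter* $\ell\in\mathbb L$ lists all the draws made in one step. With probability $q_\ell(\zeta)$, the loop applies
$$W_\ell(g,\zeta)=\big(\Gamma_\ell(g),\ \mathcal A\zeta+u_\ell(g)\big).$$
A change $v$ in the aggregate output changes $u_\ell$ by $vb$. For a word $w$, we write $W_w$ for the composed map and $q_w(x)$ for its probability from $x$. The chain is $X_n$, and $PF(x)=\mathbb E_xF(X_1)$.

The loop has *size at most* $\Lambda$ if there are linear coordinates $\zeta=(h,z)$, with $\mathcal A=\operatorname{diag}(S,U)$ and $b=(b_h,b_z)$, in which
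$$\|S^k\|\le\Lambda e^{-k/\Lambda},\qquad\|U^{\pm k}\|\le\Lambda(1+k)^m\qquad(k\ge0),\tag{1}$$
$$|b|\le\Lambda,\qquad|u_\ell(g)|\le\Lambda,\qquad\operatorname{Lip}(\log q_\ell)\le\Lambda,\tag{2}$$
$$\max_{0\le k<m}|\xi\cdot U^kb_z|\ge|\xi|/\Lambda\quad\text{for all }\xi.\tag{3}$$
Thus $h$ carries the stable modes and $z$ the modes on the unit circle. Every loop has finite size. For a fixed controller and filter, uniformly bounded outputs and probability slopes, and $r=O(N)$, the size is $O(N)$.

### 2.4 Invariant Measures and Ergodicity

The loop is *stable* if, from each initial state, the laws of $X_n$ are tight.

It is *uniquely ergodic* if there is an invariant probability measure $\mu$ such that, from every initial state, the law of $X_n$ converges weakly to $\mu$, and the empirical measures $\frac1n\sum_{k<n}\delta_{X_k}$ do so almost surely.

It is *predictable* if the time average of each $y_i$ converges almost surely to a constant $\bar r_i$ that does not depend on the initial state.

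The loop has *$d$ fine moves at level* $\Lambda$ if there are $v\in\mathbb R^d$, a set $\mathbb L_0\subset\mathbb L$ and injections $\iota_1,\dots,\iota_d:\mathbb L_0\to\mathbb L$ with the following properties. Here $\iota_0$ is the inclusion and $v_0=0$.

- **(M1)** $\Gamma_{\iota_j\ell}=\Gamma_\ell$ and $u_{\iota_j\ell}=u_\ell+v_jb$ for all $\ell\in\mathbb L_0$ and all $j$.
- **(M2)** $\sum_{\ell\in\mathbb L_0}\min_{0\le j\le d}q_{\iota_j\ell}(\zeta)\ge1/\Lambda$ for all $\zeta$.
- **(M3)** $|v_j|\le\Lambda^{-d}$ for all $j$, and $|\nu\cdot v|\ge\Lambda^{-d-3}|\nu|_\infty^{-d-1}$ for all $\nu\in\mathbb Z^d\setminus\{0\}$.

**Theorem 1.** *For every $m$ there are $d$ and $\Lambda_0$ with the following property. Suppose that a loop of order $m$ has size at most $\Lambda$ and has $d$ fine moves at level $\Lambda$, where $\Lambda\ge\Lambda_0$. Then:*

*(i) It has at most one invariant probability measure, and the $z$-marginal of such a measure is absolutely continuous.*

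*(ii) It is uniquely ergodic if and only if it is stable.*

*(iii) If it is stable, it is predictable.*

The proof is in Section 4.

## 3 Main Results: Ensembles under Linear Control

### 3.1 Positive Results: Large Heterogeneous Ensembles

**Theorem 2.** *For every $m$ and $\delta$ there are $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let the loads $a_1,\dots,a_N$ be independent, with $|a_i|\le e^{cN}$ and with densities bounded by $e^{cN}$. Then, with probability at least $1-e^{-cN}$, conclusions (i)–(iii) of Theorem 1 hold for every loop with these loads that has order $m$, probabilities at least $\delta$, and size at most $e^{cN}$.*

**Remark.** The good event depends only on the loads. The controller, filter, reference, agent dynamics and response functions may all be chosen afterwards. The density bound admits nominally identical devices with exponentially small tolerances. Some loads must be excluded, by the rational counterexamples of Fioravanti et al.

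**Proof.** Take $d$ from Theorem 1 and set
$$\theta=\frac{\delta^{2d(d+1)}}{4d},\qquad k=\lfloor\theta N\rfloor,\qquad\Lambda=\delta^{-2dk},\qquad\epsilon=\Lambda^{-d}/k.$$
Choose $c$ so that $E:=e^{cN}\le\Lambda^{1/3}$ for large $N$. We construct fine moves at level $\Lambda$.

Choose $d$ disjoint groups of $\lfloor N/d\rfloor$ agents. Each group has at least $(2d\theta)^{-k}\ge\Lambda^{d+1}$ subsets of cardinality $k$. The sum of the integers $\lfloor a_i/\epsilon\rfloor$ over such a subset takes at most $4k^2E\Lambda^d<\Lambda^{d+1}$ values. Hence two distinct subsets of group $j$ have the same sum. Select them using only these integers, and delete their intersection to obtain non-empty sets $I_j^+$ and $I_j^-$. Then
$$v_j=\sum_{i\in I_j^+}a_i-\sum_{i\in I_j^-}a_i\qquad\text{satisfies}\qquad|v_j|\le k\epsilon=\Lambda^{-d}.$$

Let $\mathbb L_0$ consist of the letters in which the agents of every $I_j^+$ use output map 1 and those of every $I_j^-$ use output map 2. Let $\iota_j$ exchange these two choices on $I_j^+\cup I_j^-$. Then (M1) holds. At most $2dk$ draws are prescribed, so (M2) holds too.

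It remains to prove the lower bound in (M3). Partition the line into cells $[n\epsilon,(n+1)\epsilon)$. The probability that some load falls in a cell to which its law gives mass less than $\epsilon/\Lambda$ is at most $3NE/\Lambda$. Outside this event, condition on the cells of all the loads. The sets $I_j^\pm$ are then fixed, and the loads remain independent, with densities at most $E\Lambda/\epsilon$.

For $\nu\ne0$, the form $\nu\cdot v$ contains some load with a non-zero integer coefficient. It therefore violates (M3) with conditional probability at most $2kE\Lambda^{-2}|\nu|_\infty^{-d-1}$. This is summable over $\nu$. The total failure probability is $O(NE/\Lambda)$, which is at most $e^{-cN}$ for large $N$. ∎

### 3.2 Integral Action: Exact Regulation with Predictability

Consider linear agents $x_i(k+1)=A_ix_i(k)+b_{ij}$, $y_i(k)=c_i^Tx_i(k)+d_{il}$, with Schur matrices $A_i$. Their mean steady-state demand at a constant signal is
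$$Y(\pi)=\sum_i\Big(\sum_jp_{ij}(\pi)\,c_i^T(I-A_i)^{-1}b_{ij}+\sum_lp'_{il}(\pi)\,d_{il}\Big).$$

**Corollary 3.** *Let the filter have unit static gain, and use the PI controller $x_c(k+1)=x_c(k)+e(k)$, $\pi=K_Pe+K_Ix_c$, with $K_I>0$. Suppose that*
$$\limsup_{\pi\to-\infty}Y(\pi)<r<\liminf_{\pi\to+\infty}Y(\pi).$$
*On the good event of Theorem 2, every such loop within its bounds is uniquely ergodic and predictable, and $\sum_i\bar r_i=r$.*

**Proof.** The variable
$$\vartheta=x_c-C_f(I-A_f)^{-1}x_f-\sum_ic_i^T(I-A_i)^{-1}x_i$$
has bounded increments with conditional mean $r-Y(\pi)$. From a given initial state, $x_f$ and the $x_i$ stay bounded, and hence so does $\pi-K_I\vartheta$. Thus $\vartheta$ has a uniform inward drift outside a bounded interval. For small $\epsilon>0$, Taylor expansion gives $c',C'>0$ with
$$\mathbb E\cosh(\epsilon\vartheta(k+1))\le(1-c')\,\mathbb E\cosh(\epsilon\vartheta(k))+C'.$$
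The loop is therefore stable, and Theorem 2 applies. Finally, $x_c(k)/k$ converges almost surely to $r-\sum_i\bar r_i$. By tightness it also converges to zero in probability. ∎

**Remark.** The gains need not stabilise the linearised mean dynamics. Even when they make the aggregate oscillate, its law converges and the individual shares are predictable.

### 3.3 Extension: Ensembles of Any Size

**Corollary 4.** *Take any loop of order $m$, and $d$ from Theorem 1. Add $d$ memoryless agents, the $j$th of which consumes $0$ or $v_j=\Lambda^{-d}2^{-j/d}$, each with probability $\frac12$. For all large $\Lambda$, the enlarged loop satisfies (i)–(iii).*

**Proof.** The size of the enlarged loop stays bounded as $\Lambda\to\infty$. Let $\mathbb L_0$ switch all new agents off, and let $\iota_j$ switch on the $j$th. This gives (M1), and (M2) once $\Lambda\ge2^d$.

For $\nu\ne0$, the number $2\Lambda^d\nu\cdot v$ is a non-zero algebraic integer in $\mathbb Q(2^{1/d})$. Its conjugates have modulus at most $2d|\nu|_\infty$. Its own modulus is therefore at least $(2d|\nu|_\infty)^{1-d}$, which gives (M3) for large $\Lambda$. ∎

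## 4 Ergodicity without Contraction: Proof of Theorem 1

We first show, by induction on scales, that the loop smooths the coordinate $z$. Smoothing lets us couple nearby trajectories. We then show that any two trajectories can be brought close together. If $z$ is absent, the steps concerning it are void.

### 4.1 Constants and Elementary Estimates

The exponents $A$ and $B'$ are fixed, in this order, in the proof of Lemma 7. They depend only on $m$. Put
$$B=(A+6)(m+3)+2,\qquad\alpha=\frac1{100(A+7)(B'+2)(m+1)},$$
$$\beta=(A+6)\alpha,\qquad\gamma=\alpha^2/2,\qquad d=\lceil12/\gamma\rceil+1.$$
We choose $\Lambda_0$ last, large enough to absorb all multiplicative constants. Until Section 4.3, $C$ denotes a constant that depends on $m$ but not on any of these exponents. Write
$$\eta=\Lambda^{-d},\qquad s_0=2\Lambda^3\eta,\qquad s_j=2^{-j}s_0.$$
Then $\eta^{-\gamma}\ge\Lambda^{12}$, $s_0\le\eta^{1/2}$ and $\sum_js_j^\gamma\le\frac1{10}$.

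Let $x,x'$ have the same $g$-component, and let $w$ have length $k$. Then $W_wx$ and $W_wx'$ differ exactly by $\mathcal A^k(\zeta-\zeta')$. By (1) and (2),
$$\max\Big(\Big|\log\frac{q_w(x)}{q_w(x')}\Big|,\ |W_wx-W_wx'|\Big)\le\Lambda^2(1+k)^{m+1}|\zeta-\zeta'|.\tag{4}$$
If the two states differ only in $h$, then
$$\Big|\log\frac{q_w(x)}{q_w(x')}\Big|\le\Lambda^4|h-h'|,\qquad|W_wx-W_wx'|\le\Lambda e^{-k/\Lambda}|h-h'|.\tag{5}$$
All eigenvalues of $U$ have modulus one. For each integer $p$, the Cayley–Hamilton theorem therefore gives coefficients $c_i$ with
$$I=\sum_{i=1}^mc_iU^{ip},\qquad\sum_i|c_i|\le2^m.\tag{6}$$

**Lemma 5.** *For $0<t\le\eta$ there is $\nu\in\mathbb Z^d$ with $|\nu|_1\le t^{-\gamma}$ and $t/2\le\nu\cdot v\le t$.*

**Proof.** Let $R=\lceil(2d\eta/t)^{1/(d-1)}\rceil$. The pigeonhole principle on $\{0,\dots,R\}^d$, together with (M3), gives $\nu'$ with $|\nu'|_\infty\le R$ and
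$$\eta\Lambda^{-3}R^{-d-1}\le\nu'\cdot v\le d\eta R^{1-d}\le t/2.$$
Take $\nu=\lfloor t/(\nu'\cdot v)\rfloor\,\nu'$. Since $R^{d-1}\le2^dd\eta/t$,
$$|\nu|_1\le2^dd^2\Lambda^3R^3=O_d\big(t^{-6/(d-1)}\big).$$
As $6/(d-1)\le\gamma/2$, this is at most $t^{-\gamma}$. ∎

### 4.2 Smoothing at Every Scale

The coordinates $g$ and $h$ may have singular laws, so we smooth $z$ conditionally on them. For $D\ge1$, let $\chi$ be the probability density on $\mathbb R^m$ proportional to $e^{-D|\zeta|}$.

A *label* is a pair $\lambda=(g,\zeta^*)$, where $\zeta^*=(h^*,z^*)$. The symbol $\int d\lambda$ means summation over $g$ and Lebesgue integration over $\zeta^*$. Given an initial state $x$ and a time $n$, put
$$f_\lambda(dz)=\mathbb E_x\big[\chi(\zeta^*-\zeta_n);\ g_n=g,\ z_n\in dz\big].$$
Only finitely many $g$ contribute. The measure $f_\lambda(dz)\,d\lambda$ is the joint law of $z_n$, $g_n$ and a noisy observation $\zeta^*$ of $\zeta_n$.

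**Proposition 6.** *Let $s=s_j$ with $j\ge1$, let $1\le D\le s^{-\gamma}$, and let $n\ge s^{-\beta}$. For every initial state there is a function $\varepsilon_s\ge0$ with $\int\varepsilon_s\,d\lambda\le s$ such that*
$$\|G_sf_\lambda-G_{2s}f_\lambda\|_\infty\le s^\gamma\|G_sf_\lambda\|_\infty+\varepsilon_s(\lambda).\tag{7}$$
*Moreover,*
$$\int\|G_sf_\lambda-G_{2s}f_\lambda\|_1\,d\lambda\le2s^\gamma.\tag{8}$$

The next lemma is the inductive step. It turns smoothness at coarse scales into cancellation at a much higher frequency.

**Lemma 7.** *Let $\tau\ge\eta^{-\gamma}$ be an integer, let $\kappa=\tau^{-A}$, and suppose that*
$$\max(\tau^{B'},\tau^{-3}/\eta)\le|\xi|\le\tau^{1/\gamma-m-1}.\tag{9}$$
*Assume one of the following:*

*(I) $\eta\le\tau^{-B'}$;*

*(II) $\eta\ge1/\tau$, and Proposition 6 holds at all scales $s_j>\tau^{-B'}/2$, $j\ge1$.*

*Let $F=e^{i\xi\cdot z}\varphi(g,\zeta)$, where $|\varphi|\le1$ and each $\varphi(g,\cdot)$ is $\tau^B$-Lipschitz. Then $\|P^{3\tau}F\|_\infty\le1-\kappa$.*

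**Proof.** Suppose that $|P^{3\tau}F(x_0)|>1-\kappa$. By (1)–(3), there is $k\in[\tau,\tau+m)$ for which $\omega=\xi\cdot U^kb_z$ satisfies
$$\tau^{-m-1}|\xi|\le|\omega|\le\tau^{m+1}|\xi|.$$
Put $V=1-|P^{k+1}F|$ and $n=3\tau-k-1\ge\tau$. Then $\mathbb E_{x_0}V(X_n)<\kappa$.

For a unit complex number $\sigma$, let $R_l^\sigma=P^l(1-\operatorname{Re}\bar\sigma F)$, so that $V=\min_\sigma R_{k+1}^\sigma$. The integrand is non-negative. Thus (5) gives, for $l\ge\tau$ and states differing only in $h$,
$$R_l^\sigma(x')\le e^{\Lambda^4|h-h'|}\big(R_l^\sigma(x)+\kappa\big).\tag{10}$$
Here we used $\tau^B\Lambda e^{-\tau/\Lambda}\le\kappa$. Inequality (10) also holds for $V$.

By (4), the function $e^{-i\xi\cdot U^lz}P^lF$ is $\tau^{B+C}$-Lipschitz in $z$ for $l\le3\tau$. Hence so is $V$. We take $B'$ sufficiently large compared with $A+B+C$.

*Step 1: there are $g$, $h^*$ and a ball $\mathbb B$ of radius $s_0$ over which the average of $V(g,h^*,\cdot)$ is at most $\tau^C\kappa$.*

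In case (I), centre the ball at a point where $V<\kappa$. Since $s_0\le\tau^{1-B'}$, we have $V\le2\kappa$ on it.

In case (II), form $f_\lambda$ from $x_0$ at time $n$, with $D=\Lambda^6$. Let $J$ be the first index with $s_J\le\tau^{-B'}$. Proposition 6 applies for $1\le j\le J$, because $D\le s_j^{-\gamma}$ and $s_j^{-\beta}\le\tau\le n$. Define
$$M(\lambda)=\|G_{s_0}f_\lambda\|_\infty,\qquad I(\lambda)=\int V(g,h^*,z)\,G_{s_J}f_\lambda(z)\,dz.$$
We have $\int e^{\Lambda^4|\zeta|}\chi(\zeta)\,d\zeta=(1-\Lambda^{-2})^{-m}\le2$. So (10) and the Lipschitz bound give
$$\int I\,d\lambda\le4\kappa+\tau^{B+C}s_J\le5\kappa.$$
Under the law $G_{s_0}f_\lambda(z)\,dz\,d\lambda$, the event $|z-z^*|\le1$ has probability at least $\frac12$. Hence $\int M\,d\lambda\ge c_0$ for some $c_0(m)>0$. Also $\int\sum_{j=1}^J\varepsilon_{s_j}\,d\lambda\le s_0$. Comparing integrals, we find a label with
$$M(\lambda)>10\sum_{j=1}^J\varepsilon_{s_j}(\lambda)+\frac{c_0}{10\kappa}I(\lambda).\tag{11}$$

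Fix this label, and let $\bar M=\max_{j\le J}\|G_{s_j}f_\lambda\|_\infty$. Summing (7) gives
$$\|G_{s_j}f_\lambda-G_{s_0}f_\lambda\|_\infty\le(\bar M+M)/10\qquad(j\le J).$$
It follows that $\bar M\le11M/9$, and these differences are at most $2M/9$.

Centre $\mathbb B$ at a maximum point of $G_{s_0}f_\lambda$. The function $\log G_{s_0}f_\lambda(z)+|z|^2/(2s_0^2)$ is convex, so $G_{s_0}f_\lambda\ge e^{-1/2}M$ on $\mathbb B$. Consequently $G_{s_J}f_\lambda\ge M/3$ there. By (11),
$$\int_{\mathbb B}V(g,h^*,z)\,dz\le3I/M\le30\kappa/c_0.$$
Since $s_0\ge1/\tau$, Step 1 follows.

*Step 2: an almost invariant function.*

Put $b'=U^{-1}b_z$, so that $\eta|b'|\le s_0/2$. Let $\Psi_\ell(z)=P^kF(W_\ell(g,h^*,z))$. For $x=(g,h^*,z)$ with $z\in\mathbb B$, let $\sigma=\sigma(z)$ attain the minimum that defines $V(x)$. Then
$$V(x)=\sum_\ell q_\ell(x)R_k^\sigma(W_\ell x).$$

For $\ell\in\mathbb L_0$, the states $W_{\iota_j\ell}x$ and $W_\ell(g,h^*,z+v_jb')$ differ only in $h$, by at most $\Lambda\eta\le\Lambda^{-4}$. Use (10) and the inequality $|t-\sigma|^2\le2(1-\operatorname{Re}\bar\sigma t)$, valid for $|t|\le1$. This gives
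$$|\Psi_\ell(z+v_jb')-\sigma(z)|^2\le6\big(R_k^\sigma(W_{\iota_j\ell}x)+\kappa\big).$$

Weight this inequality by $\min_{j'}q_{\iota_{j'}\ell}$, evaluated at the centre of $\mathbb B$. That weight is at most $2q_{\iota_j\ell}(x)$. Sum over $\ell$ and $j$, and average over $\mathbb B$. By (M2) and Step 1, some $\Psi=\Psi_\ell$ satisfies
$$\sum_{j=0}^d\frac1{|\mathbb B|}\int_{\mathbb B}|\Psi(z+v_jb')-\sigma(z)|^2\,dz\le\tau^C\kappa.\tag{12}$$

*Step 3: contradiction.*

Let $t_0=\min(\eta,1/|\omega|)$. Then $t_0^{-\gamma}\le\tau$. By Lemma 5, some $t\in[t_0/2,t_0]$ is a sum of at most $\tau$ terms $\pm v_j$. Order these terms so that all partial sums lie in $[-\eta,\eta]$. To do so, always add a term of sign opposite to the current sum while one remains.

Let $\|\cdot\|$ be the normalised $L^2$ norm on the ball concentric with $\mathbb B$ of radius $s_0/2$. Its translates by the partial sums times $b'$ stay in $\mathbb B$. Telescoping (12) therefore gives
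$$\|\Psi(\cdot+tb')-\Psi\|\le\tau^C\sqrt\kappa.$$
The term $j=0$ of (12) gives $\|\Psi\|\ge\frac12$ when $A$ is large.

On the other hand, $e^{-i\xi\cdot U^{k+1}z}\Psi(z)$ is $\tau^{B+C}$-Lipschitz, and $\xi\cdot U^{k+1}b'=\omega$. Since $|\omega|t\le1$ and $|\omega|\ge\tau^{B'-m-1}$,
$$\|\Psi(\cdot+tb')-\Psi\|\ge\tfrac12|e^{i\omega t}-1|-\tau^{B+C}t\ge\tfrac18|\omega|t\ge\tfrac1{16}\tau^{-m-4}.$$
The exponent $C$ in the upper bound does not depend on $A$, $B$ or $B'$. For a sufficiently large $A=A(m)$, the two bounds contradict each other. ∎

To iterate Lemma 7, we must keep the Lipschitz constant of the amplitude proportional to its decreasing supremum. We do this by comparing the loop with a slightly perturbed one.

**Proof of Proposition 6.** We use induction on $j$. Set
$$\tau=\begin{cases}\lceil s^{-\alpha^2}\rceil&\text{if }s>\eta^{1/\alpha},\\ \lceil s^{-\alpha}\rceil&\text{if }s\le\eta^{1/\alpha}.\end{cases}$$
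In both cases $\tau\ge s^{-2\gamma}\ge\eta^{-\gamma}$ and $\tau^{1/(2\alpha)}\le1/s\le\tau^{1/(2\gamma)}$. Condition (I) holds in the first case. Condition (II) holds in the second, by the induction hypothesis, because $s\le\tau^{-B'}/2$. By the choice of $\alpha$, and since $s\le\tau\eta$, condition (9) holds whenever
$$\tau^{-2}/s\le|\xi|\le\tau^{(A+6)(m+1)}/s.\tag{13}$$
Put $T=3\tau$ and $L=\tau^{A+4}$. We first treat the time $n=LT$, which is at most $s^{-\beta}$.

*The comparison chain.* Run the loop, and after each block of $T$ steps add to $\zeta$ an independent vector $\theta_l$, uniform on $[-\tau^{1-B},\tau^{1-B}]^m$. Call the resulting coordinate $\tilde\zeta$. Let $(g_n,h_n,z_n)$ be the state obtained by applying the same letters to $x$ without these additions. Define
$$\tilde f_\lambda(dz)=\tilde{\mathbb E}\big[\chi(\zeta^*-\tilde\zeta_n);\ g_n=g,\ z_n\in dz\big].$$
Note that the position recorded is the unperturbed $z_n$.

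By (4) and the choice of $B$, the two trajectories stay within $\tau^{-2}/(n\Lambda+\tau)$ of each other. The functions $\log q_\ell$ and $\log\chi$ have Lipschitz constants at most $\Lambda$ and $\tau$. Comparing the weight of each word therefore gives, as measures,
$$|\tilde f_\lambda-f_\lambda|\le\tau^{-1}f_\lambda.\tag{14}$$

*Fourier decay.* Let $1/(s\tau)\le|\xi|\le\tau^2/s$, and put $\xi_l=(U^\top)^{n-lT}\xi$ for $1\le l\le L$. These frequencies satisfy the upper bound in (13).

For each $1\le p\le(L-1)/m$, identity (6) gives some $i\le m$ with $|\xi_{L-ip}|\ge2^{-m}|\xi|$. Each index arises from at most $m$ values of $p$. Hence at least $L/(2m^2)$ of the $\xi_l$ satisfy all of (13).

All possible values of $\zeta_n$ and $\tilde\zeta_n$ lie in a ball of radius $\tau^B$. Let $\bar\chi(\zeta^*)$ be the maximum of $\chi(\zeta^*-\cdot)$ on that ball. Covering it by balls of radius $1/D$ shows that $\int\bar\chi\le C\tau^{(B+1)m}$.

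Fix $\zeta^*$ and unit complex numbers $\sigma(g)$. Define, backwards in $l$,
$$F_L=\sigma(g)\min\big(\chi(\zeta^*-\zeta),\bar\chi(\zeta^*)\big)e^{i\xi\cdot z},$$
$$F_l^\flat(g,\zeta)=\mathbb E\big[e^{-i\xi_l\cdot(\theta_l)_z}F_l(g,\zeta+\theta_l)\big],\qquad F_{l-1}=P^TF_l^\flat.$$
Since $\xi\cdot z_n=\xi\cdot\tilde z_n-\sum_l\xi_l\cdot(\theta_l)_z$, we have
$$F_0(x)=\sum_g\sigma(g)\,\hat{\tilde f}_{(g,\zeta^*)}(\xi).$$

The amplitude $e^{-i\xi_l\cdot z}F_l^\flat$ is the average of $e^{-i\xi_l\cdot z}F_l$ over a cube. Its Lipschitz constant in $\zeta$ is therefore at most $\tau^B\|F_l\|_\infty$. Lemma 7 gives $\|F_{l-1}\|_\infty\le(1-\kappa)\|F_l\|_\infty$ whenever $\xi_l$ satisfies (13). At the other indices the norm does not increase.

Now $\kappa L/(2m^2)\ge\tau^3$. Choosing the $\sigma(g)$ to align the phases, and integrating over $\zeta^*$, we obtain
$$\int|\hat{\tilde f}_\lambda(\xi)|\,d\lambda\le C\tau^{(B+1)m}e^{-\tau^3}.$$
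For $|\xi|>\tau^2/s$ we use the trivial bound $1$. Since $1/s$ is at most a fixed power of $\tau$, the function
$$\varepsilon_s(\lambda)=\int_{|\xi|\ge1/(s\tau)}e^{-s^2|\xi|^2/2}\,|\hat{\tilde f}_\lambda(\xi)|\,d\xi$$
satisfies $\int\varepsilon_s\,d\lambda\le e^{-\tau}\le s$.

*Low frequencies.* Fix a Schwartz function whose Fourier transform takes values in $[0,1]$ and equals $1$ on the unit ball. Let $Q$ be its mass-preserving dilate to scale $s\tau$. Then $\|Q-G_{\sqrt3s}Q\|_1\le Cs\|\nabla Q\|_1\le C/\tau$. Fourier inversion gives
$$|G_s\tilde f_\lambda-G_{2s}\tilde f_\lambda|\le|Q-G_{\sqrt3s}Q|*G_s\tilde f_\lambda+\varepsilon_s(\lambda).$$
Combine this with (14) and $G_{2s}=G_{\sqrt3s}G_s$. We obtain the pointwise bound
$$|G_sf_\lambda-G_{2s}f_\lambda|\le K*G_sf_\lambda+\varepsilon_s(\lambda),\tag{15}$$
where $K$ is a positive measure, independent of $x$, of mass at most $C/\tau\le s^\gamma$. This implies (7).

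To obtain (8), integrate (15) over $\lambda$ and over a ball of radius $2\tau^B$ around the possible values of $z_n$. The Gaussian tails outside that ball contribute at most $s$.

Finally, for $n>LT$, condition on the state at time $n-LT$. Both (15) and (8) are preserved under the resulting mixture, with $\varepsilon_s$ replaced by its average. ∎

### 4.3 Smoothing and Coupling

From now on, constants may depend on the loop.

**Lemma 8.** *Let $\operatorname{dist}(x,x')\le\rho$, with $\rho$ small. Each of the following can be achieved, with probability at least $1-C\rho^{\gamma/2}$, by a coupling of the chains from $x$ and $x'$:*

*(a) $\operatorname{dist}(X_n,X_n')\le\sqrt\rho$ at any one prescribed time $n$;*

*(b) $\operatorname{dist}(X_n,X_n')\to0$ along a set of times of density one.*

**Proof.** At distance $\rho<1$ the finite agents agree. Under a common word, the distance in $g$ then decreases geometrically, and the $u_\ell$ are Lipschitz. As in (4), the chains can be made to use the same letters for $k$ steps, except with probability $Ck^{m+1}\rho$. They then stay within distance $Ck^{m+1}\rho$. We call this the *synchronous coupling*.

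We claim that, at a time $n_\rho\le\rho^{-6\beta}$, the chains can be coupled to distance at most $\rho^3$, except with probability $C\rho^{\gamma/2}$.

Choose $s\in(\rho^{1/2}/2,\rho^{1/2}]$ and $s'\in(\rho^5/2,\rho^5]$ among the $s_j$. Put $k=\lceil\rho^{-\beta}\rceil$, $n=\lceil s'^{-\beta}\rceil$ and $n_\rho=n+2k$. Let $0\le\varphi\le1$ be $\rho^{-3}$-Lipschitz, and let $\psi=P^k\varphi$.

By (5) and (4), $\psi$ is $C$-Lipschitz in $h$ and $\rho^{-4}$-Lipschitz in $z$. In particular, $|\psi-G_{s'}\psi|\le C\rho$. Take $D=s^{-\gamma}$. For $t=s$ and $t=s'$, and any initial state,
$$P^nG_t\psi=\iint\psi(g,h^*,z)\,G_tf_\lambda(z)\,dz\,d\lambda+O(1/D).$$
Summing (8) over $s'\le s_j<s$ now gives
$$\|P^n\psi-P^nG_s\psi\|_\infty\le C\rho^{\gamma/2}.$$

The function $G_s\psi$ is $C/s$-Lipschitz in $\zeta$, and $100\beta(m+1)\le1$. By (4), changing $\zeta$ by at most $\rho^{3/4}$ therefore changes $P^n\psi$ by at most $C\rho^{\gamma/2}$. By the synchronous coupling, changing $g$ by at most $\rho^{10}$ changes $P^n\psi=P^{n+k}\varphi$ by at most $\rho$.

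After $k$ synchronous steps from $(x,x')$, the two distances satisfy these bounds, except with probability $\rho^{3/4}$. Hence
$$|P^{n_\rho}\varphi(x)-P^{n_\rho}\varphi(x')|\le C\rho^{\gamma/2}.$$
Kantorovich–Rubinstein duality for the metric $\min(1,\rho^{-3}\operatorname{dist})$ proves the claim.

Now proceed in stages, with $\rho_i=\rho^{2^i}$. Stage $i$ applies the claim with $\rho_i$, and then uses the synchronous coupling for $\lceil\rho_i^{-13\beta}\rceil$ steps. Except with probability $C\rho_i^{\gamma/2}$, the distance is at most $\rho_{i+1}$ throughout this second part. After a failure, let the chains run independently.

The failure probabilities sum to at most $C\rho^{\gamma/2}$. The first part of stage $i+1$ lasts at most $\rho_i^{-12\beta}$, which is negligible compared with the second part of stage $i$. This proves (b).

For (a), use the same schedule. If the prescribed time falls in the first part of a stage, use the synchronous coupling from the start of that stage instead. ∎

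### 4.4 Accessibility and Conclusion of the Proof

**Lemma 9.** *For all $x,x'$ and $\rho>0$, there are words $w,w'$ of equal length with $\operatorname{dist}(W_wx,W_{w'}x')<\rho$.*

**Proof.** By primitivity, we may first make the finite agents agree. Then fix $\ell\in\mathbb L_0$. At each step let one trajectory use $\ell$ and the other some $\iota_j\ell$. This adds to their difference a multiple of $b$, with a coefficient of our choice in $\{0,\pm v_1,\dots,\pm v_d\}$.

The $g$-components are unaffected by these choices and approach each other geometrically. The difference in $h$ stays uniformly bounded. With the inputs $\omega_k$ numbered backwards, the difference in $z$ at time $n$ is
$$Z_n+o(1),\qquad Z_n=U^n\Delta+\sum_{k<n}\omega_kU^kb_z,$$
where the vector $\Delta$ and the $o(1)$ term do not depend on the inputs.

It suffices to show that, for every $\epsilon>0$ and all large $n$, some inputs give $|Z_n|<\epsilon$. Indeed, a fixed number of further steps with zero input makes the difference in $h$ small, and $\epsilon$ can be chosen after that number.

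Take independent inputs, equal to $0$ with probability $\frac12$ and otherwise uniform on $\{\pm v_j\}$. Their characteristic function $\phi$ is non-negative, and
$$1-\phi(t)\ge c\min(t^2,|t|^{-2\gamma}).\tag{16}$$
For $|t|\le1/\eta$ this follows from $v_1\ne0$. For $|t|>1/\eta$, Lemma 5 at scale $1/|t|$ gives $\frac14\le|t|^\gamma\max_j|e^{itv_j}-1|$.

Choose an even real Schwartz function $H$ with $\int H>0$, with $H\le0$ on $\{|z|\ge\epsilon\}$, and with $\hat H$ compactly supported. For example, multiply $\epsilon^2-|z|^2$ by the square of a sufficiently concentrated even band-limited function. Writing $t_k=\xi\cdot U^kb_z$, we have
$$\mathbb EH(Z_n)=c\int\hat H(\xi)\cos(\xi\cdot U^n\Delta)\,\Phi_n(\xi)\,d\xi,\qquad\Phi_n(\xi)=\prod_{k<n}\phi(t_k).$$

Let $M=\max_{0\le k<n+m}|t_k|$, attained at $k^*$. On the support of $\hat H$ we have $M\le Cn^m$. Choose a sign so that the indices $k^*\pm ip$ lie in $[0,n)$ for all $1\le i\le m$ and $m\le p\le n/(3m)$. By (6), for each such $p$ one of these indices has $|t_k|\ge2^{-m}M$. Thus at least $cn$ indices $k<n$ do.

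If $M\ge n^{-1/4}$, then (16) and $4\gamma m\le1$ give $\Phi_n\le e^{-c\sqrt n}$.

If $M<n^{-1/4}$, then (3) shows that both $\xi$ and $(U^\top)^n\xi$ have norm at most $\Lambda n^{-1/4}$. For large $n$ the integrand is then at least $\hat H(0)\Phi_n/2$. This region contains the ball $|\xi|\le n^{-m-1}$, on which $\Phi_n\ge\frac12$.

The second region contributes at least a negative power of $n$, and the first only $O(e^{-c\sqrt n})$. Hence $\mathbb EH(Z_n)>0$ for large $n$, which forces $|Z_n|<\epsilon$ for some inputs. ∎

**Proof of Theorem 1.** Consider two independent copies of the chain whose laws are tight. For each $\epsilon>0$, the pair visits some compact set infinitely often with probability at least $1-\epsilon$.

Fix $\rho>0$. By Lemma 9, continuity and compactness, the pair has a uniformly positive probability of coming within distance $\rho$ in a bounded time from that set. By the strong Markov property, it therefore comes within distance $\rho$ at an almost surely finite stopping time. Applying Lemma 8(a) from that time, and then letting $\rho\to0$, gives
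$$\mathbb E\varphi(X_n)-\mathbb E\varphi(X_n')\to0\tag{17}$$
for every bounded Lipschitz $\varphi$.

(i) Stationary chains are tight, so (17) shows that any two invariant probability measures coincide. Let $\mu_z$ be the $z$-marginal of an invariant measure $\mu$. Integrating (8) against $\mu$ gives $\|G_{s_j}\mu_z-G_{s_{j-1}}\mu_z\|_1\le2s_j^\gamma$. Thus $G_{s_j}\mu_z$ converges in $L^1$, and $\mu_z$ has a density.

(ii) Weak convergence implies tightness, so a uniquely ergodic loop is stable. Conversely, suppose that the loop is stable. The chain is Feller, so the Krylov–Bogolyubov argument gives an invariant probability measure $\mu$. By (17), the law from every initial state converges to $\mu$.

Being unique, $\mu$ is ergodic. Birkhoff's theorem therefore provides a state $x'$ from which the empirical measures converge almost surely to $\mu$. Given any $x$, run independent chains from $x$ and $x'$ until they are within distance $\rho$, and continue with the coupling of Lemma 8(b). With probability at least $1-C\rho^{\gamma/2}$, their empirical measures have the same limit. Now let $\rho\to0$.

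(iii) The conditional mean of $y_i(k)$ is $\sum_lp'_{il}(\pi(k))\mathcal H_{il}(x_i(k))$, a bounded continuous function of $X_k$. The remainder is a bounded martingale difference. By (ii) and the strong law for martingales, the time average of $y_i$ converges almost surely to the $\mu$-integral of that function. ∎

## 5 Conclusions and Further Work

For all but an exponentially unlikely set of loads, the ergodic design of a linear controller for a large ensemble reduces to keeping the loop bounded in probability. Integrators, repeated integrators and resonant modes are all admissible.

The result is asymptotic. The constants $d$ and $N_0$ produced by the proof are very large, and we give no rate of convergence. Loads and states are treated as real numbers, so rounding effects are not covered. We also leave open whether the equivalence holds for almost every load vector when the ensemble is fixed and the gain is unrestricted.
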